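# Generating closed winding strings in BTZ

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strings obtained so far by dressing geodesics in the BTZ black hole reach the boundary, and they are either open or unphysical. We first show that no dressing factor with finitely many poles turns a geodesic into a physical closed string winding the horizon. We then replace the poles by cuts. For every non-extremal black hole, winding number, non-zero internal momentum and energy, and for any finite set of mode occupation numbers, however large, we prove that the closure conditions have exactly one solution. Dressing a time like geodesic along these cuts gives closed strings in terms of theta functions. They obey the Virasoro constraints, are smooth on the whole worldsheet and never reach the boundary. Finally we show that every finite gap winding string arises in this way.

## 1 Introduction

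Classical strings on BTZ$\times S^1$ are integrable [1], so this black hole can be probed by exact extended solutions. Strings that wind the horizon are of particular interest, because they close only through the identification that turns $AdS_3$ into a black hole. In the WZW model they are generated by spectral flow [2]. Without the Wess–Zumino term, the only explicit winding strings we know of are circular [1,3].

David, Kalousios and Sadhukhan [4] adapted the dressing method [5,6] to this background. From time like geodesics they obtained open strings pinned at the boundary. From space like geodesics they obtained closed surfaces, which are also pinned at the boundary and do not obey the Virasoro constraints of a physical string. None of these winds the horizon. The recent solutions of David and Metya [7] extend along $S^3$ and follow a geodesic in BTZ.

A second approach is finite gap integration [8,9]. David and Sadhukhan [1] constructed the twisted monodromy of BTZ and derived integral equations for its quasi-momentum. In other backgrounds, strings have been reconstructed from a given spectral curve in terms of theta functions [10–12], and Dorey and Vicedo [10] identified the filling fractions as action variables. Two problems remain in BTZ. The closure conditions on the curve are transcendental and need not have a solution. Also, the target is non-compact, so the reconstructed string need not be regular.

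In this paper we solve both problems. Fix the radii $r_+>r_-\ge0$, a winding number $k\geq1$ and a momentum $J>0$ on $S^1$. Label the oscillator modes by $\nu=(n,s)$, with $n$ a non-zero integer and $s=\pm$. We prove the following.

1. For every real $E$ and all $N_\nu\ge0$, finitely many of them non-zero, there is exactly one spectral curve of a physical closed string with energy $E$ and filling fractions $N_\nu$. The spin is given by
$$kS=-\sum_\nu s\,n\,N_\nu .\tag{1.1}$$
2. If $K$ modes are excited, the curve has genus $K+1$ and carries the strings (4.6), which depend on $K+1$ arbitrary phases. All of them are real analytic on the whole worldsheet and stay at bounded radius.
3. Up to translations of $t$ and $\phi$, there are no other finite gap physical strings with winding number $k$.
4. No physical winding string is a rational dressing of a geodesic.

The first statement is an analogue of the Marchenko–Ostrovskii parametrisation of periodic Schrödinger operators [13]. Their conformal map argument does not apply directly, because our quasi-momentum has two poles and prescribed values at two further points. Our local step follows the idea of isoperiodic deformations [14]. The global step rests on a bound coming from the positivity familiar for canonical systems [15]. The Riemann–Hilbert problem we use for the dressing factor is a known one [16,17].

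Section 2 derives the closure conditions and proves (1.1) and statement 4. Section 3 solves the closure conditions. Section 4 constructs the strings and proves completeness. We conclude in section 5, and appendix A gives the dressing factor explicitly.

## 2 The BTZ monodromy

We describe $AdS_3$ by $g\in SL(2,\mathbb R)$ as in [4], so that
$$r^2=r_+^2+(r_+^2-r_-^2)\,g_{12}g_{21}.\tag{2.1}$$
We work in the maximal extension, where a string can be followed for all $\tau$. Let $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $j_\pm=\partial_\pm g\,g^{-1}$, and take $Z=J\tau$ on the circle. The equations of motion, the Virasoro constraints and the boundary condition are
$$\partial_+j_-+\partial_-j_+=0,\qquad \tfrac12{\rm Tr}\,j_\pm^2=-J^2,\tag{2.2}$$
$$g(\tau,\sigma+2\pi)=e^{\ell_-\sigma^3}g(\tau,\sigma)\,e^{\ell_+\sigma^3},\qquad \ell_\pm=\pi k(r_+\pm r_-).\tag{2.3}$$
We will need the matrices
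$$\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad C=\frac1{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix}.$$
Conjugation by $C$ maps $SL(2,\mathbb R)$ to $SU(1,1)$ and $\epsilon$ to $i\sigma^3$. We write $\hat\psi=C\psi$ for vectors and $\hat j=CjC^{-1}$ for matrices.

We call a smooth solution of (2.2) and (2.3) *physical* if it meets two further requirements.

- Both currents are future directed, which means that the symmetric matrices $\epsilon j_\pm$ are negative definite. Opposite orientations would make $\partial_\sigma$ time like.
- The string closes on the universal cover. That is, the loop $h=e^{-\sigma\ell_-\sigma^3/2\pi}g\,e^{-\sigma\ell_+\sigma^3/2\pi}$ is contractible.

With $\hat\lambda$ the coupling, the charges are
$$E+S=\frac{\hat\lambda}2(r_++r_-)\int_0^{2\pi}\! d\sigma\,{\rm Tr}(g^{-1}\dot g\sigma^3),\qquad E-S=-\frac{\hat\lambda}2(r_+-r_-)\int_0^{2\pi}\! d\sigma\,{\rm Tr}(\dot gg^{-1}\sigma^3).$$
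Our $E$ has the opposite sign to that of [4].

In terms of $z=(1+\lambda)/(1-\lambda)$, where $\lambda$ is the usual spectral parameter, the linear system and the monodromy [1] are
$$\partial_\pm\Psi=\tfrac12(1+z^{\pm1})\,j_\pm\Psi,\qquad M(z)=e^{-\ell_-\sigma^3}\Psi(\sigma+2\pi)\Psi(\sigma)^{-1}.\tag{2.4}$$

**The branch points are real**

Consider the $SL(2,\mathbb R)$ invariant form $\langle\psi,\psi\rangle=-i\psi^\dagger\epsilon\psi=|\hat\psi_1|^2-|\hat\psi_2|^2$. For a non-zero vector solution of (2.4) and ${\rm Im}\,z>0$,
$$\partial_\sigma\langle\psi,\psi\rangle=\frac{{\rm Im}\,z}{2}\,\psi^\dagger\epsilon\Big(j_++\frac{j_-}{|z|^2}\Big)\psi<0 .\tag{2.5}$$
If $M\psi=w\psi$, this gives $(|w|^2-1)\langle\psi,\psi\rangle<0$. So one eigenvalue has $|w|<1$, and its Floquet solution has $|\hat\psi_2|<|\hat\psi_1|$ everywhere. Using this solution we define
$$p(z)=-i\int_0^{2\pi}d\sigma\,\partial_\sigma\log\big(Ce^{-\sigma\ell_-\sigma^3/2\pi}\psi\big)_1 .\tag{2.6}$$
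Then $w=e^{ip}$, and $p$ is a Herglotz function: it is analytic with ${\rm Im}\,p>0$ in the upper half plane.

The function $\Delta=\frac12{\rm Tr}M=\cos p$ is analytic for $z\ne0,\infty$, so $p$ extends continuously to the real axis away from $0$. Values on the axis are taken from above, and a superscript $\downarrow$ marks values from below. We have shown that $\Delta\in[-1,1]$ only for real $z$. Hence all zeros of $\Delta^2-1$ are real, and those which bound an interval where $|\Delta|>1$ are simple.

Diagonalising the leading term of (2.4) gives the standard asymptotics [1,8]
$$p=\alpha(z-1/z)+O(1)\quad(z\to0,\infty),\qquad\alpha=\pi J/2 .$$
On each half line $sx>0$, ${\rm Re}\,p$ is strictly increasing where $|\Delta|<1$ and is a constant multiple of $\pi$ where $|\Delta|>1$. Therefore
$$\Gamma_{n,s}=\{x:\ sx>0,\ {\rm Re}\,p(x)=\pi n\}$$
is either a compact interval (an open gap) or a point (a closed gap). The density $u={\rm Im}\,p$ vanishes outside the gaps. A string is *finite gap* if finitely many gaps are open. In that case
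$$p(z)=\alpha\Big(z-\frac1z\Big)+c+\frac1\pi\int\frac{u(t)\,dt}{t-z},\qquad u\ge0,\qquad {\rm Re}\,p=\pi n\ \text{ on }\Gamma_{n,s},\tag{2.7}$$
with $c$ real.

**Closure and charges**

At $z=-1$ the Floquet solution is $(1,0)^T$, so $p(-1)=i\ell_-$. At $z=1$ it is $g\,(0,1)^T$. Then (2.6) gives ${\rm Im}\,p(1)=\ell_+$, while ${\rm Re}\,p(1)/2\pi$ is, up to sign, the winding number of $h$. So the string closes on the universal cover precisely when
$$p(\pm1)=i\ell_\pm .\tag{2.8}$$
In particular the gaps $\Gamma_{0,\pm}$ are always open and contain $\pm1$ in their interiors. Equations (2.7) and (2.8) are the closure conditions.

First order perturbation theory gives $ip'=\frac14\int d\sigma\,{\rm Tr}\,\Pi(j_++j_-/z^2)$, where $\Pi$ is the spectral projector of $M$ on $\psi$. At $z=-1$ we have $\Pi=\frac12(1+\sigma^3)$, and at $z=1$ we have $\Pi=\frac12g(1-\sigma^3)g^{-1}$. Thus
$$E\pm S=2\hat\lambda(r_+\pm r_-)\,u'(\pm1)=-\frac{\hat\lambda}{\pi k}\,(p^2)'(\pm1).\tag{2.9}$$
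The filling fractions are the periods of $p\,d(\lambda+1/\lambda)$. For $n\ne0$ they are
$$N_\nu=\frac{2is\hat\lambda}{\pi}\oint_\nu p\,\varpi\,dz=\frac{4\hat\lambda}\pi\int_{\Gamma_\nu}u\,|\varpi|\,dx,\qquad\varpi=\frac z{(z^2-1)^2},\tag{2.10}$$
where $\oint_\nu$ runs counterclockwise around $\Gamma_\nu$.

Now apply the residue theorem to $p^2\varpi\,dz$. The contributions of $0$ and $\infty$ cancel. The residues at $\pm1$ are $\pm\frac14(p^2)'(\pm1)$, and $p^2$ jumps by $4\pi inu$ across $\Gamma_{n,s}$. Therefore
$$(p^2)'(1)-(p^2)'(-1)=8\sum_\nu n\int_{\Gamma_\nu}u\,\varpi\,dx .$$
By (2.9) and (2.10) this is (1.1). So at fixed $N_\nu$, prescribing $E$ is the same as prescribing $u'(1)$.

**Dressing with poles cannot produce winding**

Dressing preserves the Virasoro constraints [4], so a geodesic seed must be time like. Its solution $\Psi_0$ of the linear system, and also $\Psi_0^{-1}$, is then bounded in $\sigma$ for real $z\neq0$. Suppose that $\Psi=\chi\Psi_0$ solves the linear system of a physical winding string, where $\chi$ is rational in $z$ with poles of bounded order at fixed points. From (2.4),
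$$\chi_m(z)\,\Psi_0(z;0,2\pi m)=M(z)^m\,\Psi(z;0,0),\qquad\chi_m=e^{-m\ell_-\sigma^3}\chi(z;0,2\pi m).$$
For all but finitely many real $z$, the sequence $\chi_m(z)$ is therefore bounded if and only if $M(z)^m$ is bounded. The latter holds at the infinitely many points where $|\Delta|<1$. The $\chi_m$ lie in a fixed finite dimensional space of rational functions, so they are then bounded at every regular point. But $M^m$ grows exponentially for real $z$ near $1$. This contradiction proves statement 4.

## 3 Solving the closure conditions

Fix a finite set $I$ of modes with $n\neq0$. Let $I_0=I\cup\{(0,+),(0,-)\}$ and $G=|I_0|$. Let $\mathcal M$ be the set of solutions of (2.7) and (2.8), continuous up to the real axis away from $0$, whose open gaps have labels in $I_0$. We will show that
$$\mathcal M\to\mathbb R\times[0,\infty)^I,\qquad p\mapsto\big(u'(1),\,N_\nu\big)\tag{3.1}$$
is a bijection. We prove in turn that it is a local homeomorphism, that it is proper, and that it has one sheet.

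### 3.1 Local solution

For $\nu\in I_0$ write $\Gamma_\nu=[a_\nu,b_\nu]$ and
$$y_\nu^2=(z-a_\nu)(z-b_\nu)=(z-x_\nu)^2-d_\nu,\qquad y=\prod_\nu y_\nu ,$$
with $y_\nu\sim z$ at infinity. A closed gap has $d_\nu=0$. Near $\Gamma_\nu$ we have
$$p=\pi n+y_\nu f_\nu\tag{3.2}$$
with $f_\nu$ analytic. A zero of $f_\nu$ on $\Gamma_\nu$ would make ${\rm Im}\,p$ negative at nearby points of the upper half plane, so $f_\nu>0$ on $\Gamma_\nu$. Summing the singular parts of $p/y$ gives
$$p=y(z)\Big[-\frac{\alpha}{y(0)z}+\pi\sum_\nu n_\nu L_\nu(z)\Big],\qquad L_\nu(z)=\frac1{2\pi i}\oint_\nu\frac{dt}{y(t)(z-t)},\tag{3.3}$$
for $z$ outside the contours. Thus the $2G$ numbers $(x_\nu,d_\nu)$ determine $p$, and we use them to define the topology of $\mathcal M$.

Conversely, for any nearby values of these numbers, (3.3) has the form (3.2) and the pole $-\alpha/z$. We impose $2G$ real equations:

- the $G-1$ equations stating that $p=\alpha z+O(1)$ at infinity;
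- the values of $u(1)$, $u(-1)$ and $u'(1)$;
- the values of the $G-2$ numbers $N_\nu$.

The contours can be held fixed, so these equations are analytic, also across $d_\nu=0$.

We now show that their Jacobian is invertible. Take a variation that preserves all of them to first order. By (3.2),
$$\delta p=\frac{f_\nu\,\delta(y_\nu^2)}{2y_\nu}+y_\nu\,\delta f_\nu\tag{3.4}$$
near $\Gamma_\nu$, and $\delta p$ is bounded at $0$ and $\infty$. Hence $Q=y\,\delta p$ is a real polynomial of degree at most $G$.

This polynomial has a double zero at $1$ and a zero at $-1$. For $\nu\in I$, the equation $\oint_\nu Q\varpi\,dz/y=0$ forces a zero on $\Gamma_\nu$. For an open gap this is because $\varpi/y$ has constant phase there, and for a closed gap it is the residue theorem. We have found $G+1$ zeros, so $Q=0$. Then (3.4) shows that the linear polynomial $\delta(y_\nu^2)$ is divisible by $y_\nu^2$. Hence $\delta x_\nu=\delta d_\nu=0$.

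Near a closed gap, $N_\nu$ equals $d_\nu$ times a positive function, so $N_\nu\ge0$ is equivalent to $d_\nu\ge0$. The inequality $f_\nu>0$ persists, and with it $u\ge0$. The inverse function theorem now shows that (3.1) is a local homeomorphism.

### 3.2 Compactness

We use the following facts about Herglotz functions [18]. If $\xi=\frac1\pi\arg f\in[0,1]$ is the boundary phase, then
$$\log f(z)=\log|f(i)|+\int\xi(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt .\tag{3.5}$$
A sequence with $|f(i)|=1$ has a locally uniformly convergent subsequence. Convergence to a non-zero limit implies weak convergence of the phases, and of the boundary measures on compact sets.

Take a sequence in $\mathcal M$ along which $u'(1)$ and the $N_\nu$ are bounded. We suppress its index and pass freely to subsequences. Let $\bar n=\max_{I_0}|n|$, and let $[A_\pm,B_\pm]$ be the convex hull of the $\Gamma_\nu$, $\nu\in I_0$, on each half line. On these hulls $|{\rm Re}\,p|\le\pi\bar n$.

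**The value $p(i)$ is bounded**

Suppose that $T=|p(i)|\to\infty$. Then $p/T\to P$ with $|P(i)|=1$. The hulls converge to closed intervals $H_+\subset[0,\infty]$ and $H_-\subset[-\infty,0]$, which contain $1$ and $-1$ respectively.

We first determine $P$. On each half line its phase is $1$ to the left of $H_\pm$ and $0$ to the right. The functions $(p+\pi\bar n)/T$ and $(p-\pi\bar n)/T$ also converge to $P$. On the hulls their phases are at most $\frac12$ and at least $\frac12$ respectively, so the phase of $P$ is $\frac12$ on $H_\pm$. By (3.5),
$$P(z)=\frac{\rm const}{z}\prod_e\sqrt{z-e},\tag{3.6}$$
where $e$ runs over those of the four endpoints of $H_\pm$ that are finite.

If $0\notin H_+\cup H_-$, then (3.6) has a pole at $0$. But the Herglotz functions $(p+\alpha/z)/T$ then have no boundary measure in a fixed neighbourhood of $0$, so their limit $P$ is regular there. Hence one of $H_\pm$ reaches $0$. In the same way one of them reaches infinity.

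Next we locate the points $\pm1$. By (3.6), ${\rm Im}\,P>0$ in the interior of $H_\pm$. On compact subsets of a half line, the gaps with $n\ne0$ contribute only $O(1/T)$ to $\int u\,dt/T$, because the $N_\nu$ are bounded. Therefore the interval $\Gamma_{0,\pm}$ eventually contains any given compact subset of the interior of $H_\pm$.

If $1$ were interior to $H_+$, reflection across $\Gamma_{0,+}$ and Harnack's inequality would give ${\rm Im}\,P(1)=\lim\ell_+/T=0$, which is false. So $1$ is an endpoint of $H_+$, and likewise $-1$ is an endpoint of $H_-$. Each interval then reaches at most one of $0$ and infinity. Since both are reached, $H_+$ is $[1,\infty]$ or $[0,1]$.

Finally we differentiate (3.5) for $f=p$ and use $\int dt/(t-z)^2=0$. This gives
$$\frac{u'(1)}{\ell_+}=\int\frac{\xi(t)-\frac12}{(t-1)^2}\,dt .\tag{3.7}$$
Let $H_+=[1,\infty]$. Then eventually $\xi=\frac12$ on $[1,2]$. On $(0,1)$ we have $\xi\ge\frac12$, and $\xi\to1$ weakly. The rest of the integral is bounded, so $u'(1)\to+\infty$. If $H_+=[0,1]$, the same argument gives $u'(1)\to-\infty$. Both contradict our assumption, so $p(i)$ is bounded.

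**The gaps stay away from zero and infinity**

Apply (3.5) to $f=p-\pi\bar n$, whose phase is at least $\frac12$ on $[1,B_+]$. For $\eta>1$,
$$\log\Big|\frac{f(i\eta)}{f(i)}\Big|\le\log\eta-\frac12\int_1^{B_+}\Big(\frac t{t^2+1}-\frac t{t^2+\eta^2}\Big)dt .$$
Here $\log\eta$ bounds the contribution of $t<0$, and the omitted contributions from $t>0$ are non-positive. Letting $\eta\to\infty$ we obtain
$$\alpha\Big(\frac{1+B_+^2}2\Big)^{1/4}\le|p(i)-\pi\bar n| .\tag{3.8}$$
So $B_+$ is bounded. The same estimate for $p(-1/z)$, $-\overline{p(-\bar z)}$ and $-\overline{p(1/\bar z)}$ bounds $1/|B_-|$, $|A_-|$ and $1/A_+$.

**The gaps do not collide**

It now follows from (2.7) that $c$ and $\int u\,dt$ are bounded. Hence $p$ is bounded in $L^1_{\rm loc}(\mathbb C\setminus0)$. The function $\cos p$ is analytic on $\mathbb C\setminus0$, and $\log|\cos p|\le|p|$. By subharmonicity the functions $\cos p$ are locally bounded, and so they are equicontinuous.

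At a gap endpoint $|\cos p|=1$. Between two gaps on the same half line $\cos p$ has a zero, and $\cos p(\pm1)=\cosh\ell_\pm>1$. So the gaps remain a fixed distance apart, and $\pm1$ remain a fixed distance from all endpoints. A subsequence of $(x_\nu,d_\nu)$ therefore converges to data with disjoint gaps. Formula (3.3), the equations and the inequality $u\geq 0$ all pass to the limit. This proves that (3.1) is proper.

### 3.3 Counting the solutions

A proper local homeomorphism into the connected space $\mathbb R\times[0,\infty)^I$ has a constant number of preimages. We count them at $N_\nu=0$. There only $\Gamma_{0,\pm}$ are open, so $p^2$ is a Laurent polynomial. Its leading terms, together with (2.8) and (2.9), fix it uniquely:
$$p^2=\alpha^2\Big(z-\frac1z\Big)^2-\frac{\pi kE}{2\hat\lambda}\Big(z-\frac1z\Big)-\ell_+^2\frac{(z+1)^2}{4z}+\ell_-^2\frac{(z-1)^2}{4z}.\tag{3.9}$$
The right side is negative at $\pm1$ and positive near $0$ and $\infty$. It therefore has two simple zeros on each half line, and its square root with $p\sim\alpha z$ belongs to $\mathcal M$. The number of preimages is one, and (3.1) is a bijection.

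## 4 Dressing time like geodesics with cuts

We now show that every solution of the closure conditions is the quasi-momentum of a physical string. From here on $I_0$ contains only the open gaps.

We first define the quasi-energy
$$q=y(z)\Big[\frac{\alpha}{y(0)z}+\pi\sum_\nu\omega_\nu L_\nu(z)\Big],\qquad q=\alpha z+O(1)\quad(z\to\infty).\tag{4.1}$$
The condition at infinity is a system of $G-1$ real linear equations for the frequencies $\omega_\nu$, with matrix $\frac{1}{2\pi i}\oint_\nu t^mdt/y$, $0\le m\le G-2$. This matrix has rank $G-1$, since otherwise a non-zero polynomial of degree at most $G-2$ would have a zero in each of the $G$ gaps. So real $\omega_\nu$ exist. They are unique up to a common shift, which drops out of the solution.

For real phases $\theta=(\theta_\nu)$, let $Y(z;\theta)$ be the matrix function which is analytic off the gaps, has at most inverse fourth root singularities at their endpoints, and satisfies
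$$Y(\infty)=1,\qquad Y=Y^\downarrow V(\theta_\nu)\ \text{ on }\Gamma_\nu,\qquad V(\theta)=\begin{pmatrix}0&e^{i\theta}\\-e^{-i\theta}&0\end{pmatrix}.\tag{4.2}$$
This problem has a unique solution for all real phases, and $\det Y=1$ [16,17]. The formula in appendix A shows that $Y$ is real analytic in $\theta$, and that its $\theta$ derivatives obey the same endpoint bounds. Uniqueness implies
$$Y(z)=\sigma^1\,\overline{Y(\bar z)}\,\sigma^1 ,\tag{4.3}$$
and in particular $Y(0)\in SU(1,1)$.

### 4.1 The dressed solution

Choose real constants $\theta_\nu^0$ and set
$$\hat\Psi=Y(z;\theta)\,e^{i\Lambda\sigma^3},\qquad\Lambda=\frac{\sigma p+\tau q}{2\pi},\qquad\theta_\nu=n_\nu\sigma+\omega_\nu\tau+\theta^0_\nu .\tag{4.4}$$
The geodesic $g=e^{J\tau\epsilon}$ has $\hat\Psi_0=e^{i\Lambda_0\sigma^3}$ with $\Lambda_0=\frac J4[\tau(2+z+1/z)+\sigma(z-1/z)]$. So (4.4) is this geodesic dressed by $\chi=Ye^{i(\Lambda-\Lambda_0)\sigma^3}$. The factor $\chi$ is regular at $z=0$ and $z=\infty$, and its only singularities are the cuts $\Gamma_\nu$.

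Let $v_\pm={\rm Im}\,q(\pm1)$ and define
$$W_\pm=C^{-1}\,Y(\pm1;\theta)\,e^{i\theta_{0,\pm}\sigma^3/2}\begin{pmatrix}i&0\\0&1\end{pmatrix}.\tag{4.5}$$
The new string is
$$\boxed{\;g=e^{(\sigma\ell_-+\tau v_-)\sigma^3/2\pi}\;W_-^{-1}W_+\,\epsilon\;e^{(\sigma\ell_++\tau v_+)\sigma^3/2\pi}\;}\tag{4.6}$$

**The solution is real and regular**

On a gap, (4.2) and (4.3) give $Y=\sigma^1\overline Y\,{\rm diag}(-e^{-i\theta_\nu},e^{i\theta_\nu})$. Hence $\sigma^1\overline{CW_\pm}=CW_\pm$. Since $\sigma^1\overline C=C$ and $\det C=i$, we obtain $W_\pm\in SL(2,\mathbb R)$. The points $\pm1$ are interior to their gaps, so $g$ is real analytic for all $(\tau,\sigma)$.

**The equations of motion and the Virasoro constraints hold**

On $\Gamma_\nu$ we have $\Lambda+\Lambda^\downarrow=n_\nu\sigma+\omega_\nu\tau$. The jump of $\hat\Psi$ is therefore the constant matrix $V(\theta_\nu^0)$, and $\partial_\pm\hat\Psi\,\hat\Psi^{-1}$ has no jumps. Its endpoint singularities are at most inverse square roots, so they are removable. The only pole of $\partial_\pm\Lambda$ is $\frac J2z^{\pm1}$. Liouville's theorem then gives
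$$\partial_+\hat\Psi\,\hat\Psi^{-1}=\frac{iJ}2z\,\sigma^3+\beta_+,\qquad\partial_-\hat\Psi\,\hat\Psi^{-1}=\frac{iJ}{2z}Y(0)\sigma^3Y(0)^{-1}+\beta_-,\tag{4.7}$$
with $\beta_\pm$ independent of $z$.

Consider the real matrices
$$F_\pm=W_\pm e^{-(\sigma\ell_\pm+\tau v_\pm)\sigma^3/2\pi}=C^{-1}\hat\Psi(\pm1)\,e^{i\theta^0_{0,\pm}\sigma^3/2}\,{\rm diag}(i,1),\tag{4.8}$$
in terms of which $g=F_-^{-1}F_+\epsilon$. The matrix $\Psi=F_-^{-1}C^{-1}\hat\Psi$ is constant at $z=-1$, and at $z=1$ it equals $g$ times a constant. By (4.7), $\partial_\pm\Psi\,\Psi^{-1}$ is linear in $z^{\pm1}$. It must therefore equal $\frac12(1+z^{\pm1})j_\pm$. This is the system (2.4), and its compatibility condition gives the equation of motion. Comparing the poles we find
$$j_+=J\,F_-^{-1}\epsilon F_-,\qquad j_-=J\,F_-^{-1}O\epsilon O^{-1}F_-,\qquad O=C^{-1}Y(0)C\in SL(2,\mathbb R).$$
Both currents are $SL(2,\mathbb R)$ conjugates of $J\epsilon$. So they are future directed and obey the Virasoro constraints.

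**The string closes**

The $n_\nu$ are integers, and $\theta_{0,\pm}$ do not depend on $\sigma$. So $W_\pm$ are periodic in $\sigma$, and (4.6) satisfies (2.3). The first column of $\Psi$ is a Floquet solution with multiplier $e^{ip}$. The quasi-momentum (2.6) thus differs from $p$ by a constant, which vanishes since both equal $i\ell_-$ at $z=-1$. By (2.8) the string closes on the universal cover. By (2.9) and (2.10) it has the prescribed charges.

**Properties of the solution**

From (2.1) and (4.6),
$$r^2=r_+^2-(r_+^2-r_-^2)\,X_{11}X_{22},\qquad X=Y(-1;\theta)^{-1}Y(1;\theta).\tag{4.9}$$
This is a continuous function on the torus of phases, so the string stays at bounded radius. A common shift of the phases multiplies $W_+$ and $W_-$ on the left by the same matrix and leaves $g$ unchanged. There remain $G-1=K+1$ phases. Together with section 3, this proves statements 1 and 2.

When all $N_\nu$ vanish, $W_\pm$ depend only on $\tau$ and we recover the circular strings of [1,3]. They obey
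$$\dot r^2+(r^2-r_+^2)(r^2-r_-^2)\Big(k^2+\frac{J^2}{r^2}\Big)=\Big(\frac E{2\pi\hat\lambda}\Big)^2,$$
so for $E>0$ they turn around outside the horizon and fall in. Each further gap adds a nonlinear wave with phase $n\sigma+\omega_\nu\tau$.

A gap of small width $\delta$ changes $Y(\pm1)$ by $O(\delta)$, uniformly in the phases. This is the usual small norm estimate, since the one gap solution of (4.2) is $1+O(\delta)$ on a fixed circle around the gap. Hence for $E>0$ and any set of modes with small $N_\nu$, the whole string lies outside the horizon for an interval of $\tau$ before it falls in.

### 4.2 Completeness

We now prove statement 3. Take any finite gap physical string. By sections 2 and 3, its quasi-momentum is one of those used above. We will show that its Floquet solutions solve (4.2).

Let $\mathcal D$ be the Riemann sphere cut along the open gaps. Write the eigenvector of $\hat M$ with eigenvalue $e^{ip}$ as $(1,m)^T$. The other eigenvector is $(m^*,1)^T$, where $m^*(z)=\overline{m(\bar z)}$. The function $m$ is meromorphic on $\mathcal D\setminus\{0,\infty\}$. By (2.5) and complex conjugation, $|m|<1$ off the real axis. So all its singularities are removable, and by the maximum principle $|m|<1$ throughout $\mathcal D$. At $\tau=\sigma=0$ we can therefore define the analytic matrix
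$$Y^0=\frac1{\sqrt{1-mm^*}}\begin{pmatrix}1&m^*\\m&1\end{pmatrix}.$$

On a gap the eigenvectors of $M$ are real. So $|m|=1$ and $m^{*\downarrow}=1/m$, while the two boundary values of $1-mm^*$ are complex conjugates. It follows that $Y^0=Y^{0\downarrow}V(\vartheta(x))$ with a real function $\vartheta$.

At an endpoint $e$ the zero of $\Delta^2-1$ is simple. So $\hat M(e)\neq\pm1$ is a parabolic element of $SU(1,1)$, and $\hat M_{12}(e)\ne0$. Then $m=(e^{ip}-\hat M_{11})/\hat M_{12}$ is analytic in $\sqrt{z-e}$, and $m-1/m^*=2i\sin p/\hat M_{12}$ has a simple zero in this variable. Thus $Y^0=O(|z-e|^{-1/4})$ and $\vartheta$ is Hölder continuous.

To make the jumps constant, put
$$\kappa(z)=\frac{y(z)}{2\pi i}\sum_\nu\int_{\Gamma_\nu}\frac{\vartheta(t)-\theta_\nu^0}{y(t)(t-z)}\,dt .$$
By the rank statement below (4.1), we can choose real $\theta^0_\nu$ so that $\kappa$ is bounded at infinity. It is also bounded at the endpoints, and $\kappa+\kappa^\downarrow=\vartheta-\theta^0_\nu$ on $\Gamma_\nu$. Let $\hat\Psi$ solve the linear system with currents $\hat j_\pm$ and initial value $Y^0e^{i\kappa\sigma^3}$. It has the constant jumps $V(\theta^0_\nu)$ and the symmetry (4.3).

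It remains to examine $z=0$ and $z=\infty$. At every $(\tau,\sigma)$ the first column of $\hat\Psi$ is $\hat\psi_1\,(1,m)^T$, where
$$\partial_\pm\log\hat\psi_1=\tfrac12(1+z^{\pm1})\big(\hat j_{11}+\hat j_{12}m\big)_\pm ,$$
$$\partial_\pm m=\tfrac12(1+z^{\pm1})\big(\hat j_{21}-2\hat j_{11}m-\hat j_{12}m^2\big)_\pm .$$
Integrate the equation for $\partial_+m$ along any segment in the $\partial_+$ direction, divide by $z$ and let $z\to\infty$. Since $|m|<1$, the last bracket vanishes at $z=\infty$. So $(1,m(\infty))^T$ is an eigenvector of $\hat j_+$. Its norm is positive, so the eigenvalue is $iJ$. The same holds for $\hat j_-$ at $z=0$. The first equation then shows that $\log\hat\psi_1-i\Lambda$ is bounded near both points, and the second column follows by symmetry.

Consequently $\hat\Psi e^{-i\Lambda\sigma^3}$ is analytic on $\mathcal D$ and has the jumps (4.2) with the phases (4.4). By uniqueness it equals $Y(z;\theta)$ up to a left factor independent of $z$. Define $F_\pm$ by the last expression in (4.8). The left factor cancels in $F_-^{-1}F_+\epsilon$, which is therefore given by (4.6).

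On the other hand, the columns of $F_\pm$ are real Floquet solutions of the original string at $z=\pm1$. Thus $F_-=D_1$ and $F_+\epsilon=gD_2$, with constant diagonal $D_{1,2}\in SL(2,\mathbb R)$. These matrices amount to translations of $t$ and $\phi$ and an overall sign. The sign is absorbed by shifting $\theta^0_{0,+}$ by $2\pi$. This proves statement 3.

## 5 Conclusions

Dressing a geodesic with poles never gives a physical string that winds the BTZ horizon, while dressing it with cuts gives every finite gap winding string. These strings are regular for all values of their phases. Their energy and occupation numbers can be chosen freely and determine the spectral curve uniquely, and the spin follows from (1.1). The branch points are the unique admissible solution of the $2G$ equations of section 3.1. We have them in algebraic form only for the circular string.

Several questions remain open. We have not treated infinitely many open gaps, and we have not shown that the strings (4.6) are dense among all smooth winding strings. The limits $J\to0$ and $r_-\to r_+$ need separate arguments, since our proof uses $\alpha>0$ and $\ell_->0$. It would also be interesting to quantise the $N_\nu$ and to identify the corresponding excitations of the thermal CFT.

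## A The dressing factor in theta functions

Problem (4.2) is the model problem of [16,17], after multiplication by constant diagonal matrices in vertical strips. We record its solution in our conventions.

Number the gaps $[a_j,b_j]$ from the left by $j=0,\dots,G-1$. Conjugation by $e^{i\theta\sigma^3/2}$ shifts all phases by $\theta$, so we may take the phase of the leftmost gap to be zero. Put $\Omega_j=\theta_j/2\pi$ for $j\ge1$.

Normalise the holomorphic differentials of the curve $y^2=\prod_j(z-a_j)(z-b_j)$ on counterclockwise cycles around the gaps $j\ge1$. Let $U(z)$ be the Abel map based at $a_0$, and let $U_\infty=U(\infty)$. The period matrix is $i\mathcal B$, with $\mathcal B$ real and positive definite. Define
$$\Theta(\zeta)=\sum_{l\in\mathbb Z^{G-1}}e^{-\pi l\cdot\mathcal Bl+2\pi il\cdot\zeta},\qquad R^\pm(\zeta)=\frac{\Theta(0)\,\Theta(\zeta\pm\Omega)}{\Theta(\Omega)\,\Theta(\zeta)},$$
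$$\gamma=\prod_j\Big(\frac{z-b_j}{z-a_j}\Big)^{1/4},\qquad\gamma_+=\frac{\gamma+\gamma^{-1}}2,\qquad\gamma_-=\frac{\gamma-\gamma^{-1}}{2i},$$
with $\gamma(\infty)=1$. Then
$$Y=\begin{pmatrix}\gamma_+R^+(U-U_\infty)&\gamma_-R^-(U+U_\infty)\\-\gamma_-R^+(U+U_\infty)&\gamma_+R^-(U-U_\infty)\end{pmatrix}.\tag{A.1}$$

On the gap $j$ we have $\gamma_+=-\gamma_-^\downarrow$ and $\gamma_-=\gamma_+^\downarrow$. We also have $U+U^\downarrow=i\mathcal Be_j$ modulo integer vectors, where $e_j$ are the unit vectors and $e_0=0$. The jumps (4.2) then follow from $\Theta(\zeta+i\mathcal Be_j)=e^{\pi\mathcal B_{jj}-2\pi i\zeta_j}\Theta(\zeta)$.

Abel's theorem for $\gamma^2-1$ and Riemann's vanishing theorem locate the zeros of the denominators. On the cut plane, including its boundary, $\Theta(U-U_\infty)$ has no zeros, and $\Theta(U+U_\infty)$ vanishes only at the $G-1$ finite zeros of $\gamma_-$. So (A.1) has no poles. Finally, Poisson summation writes $\Theta(\Omega)$ as a sum of Gaussians, so it is strictly positive for all real phases.
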